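\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Microscopic Fluctuation Theory for interacting Poisson processes:\\
error bounds uniform in the system size and in the time window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The microscopic Fluctuation Theory (mFT) of C. Monthus [arXiv:1811.04225] weights the
trajectories of interacting Poisson processes by a local Poissonian action. Existing proofs
let the number $K$ of particles per site diverge on a fixed graph and a fixed time window.
We prove two-sided bounds at finite $K$, with constants that depend neither on the graph nor
on the time window. They hold for closed and open systems, and trajectories may empty some
sites. For bounded rates that vanish at least linearly on empty sites, the mFT gives the
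logarithm of the generating function of additive observables up to $O(1)$ per link and per
unit time, plus $O(\ln K)$ per site. The first of these orders is optimal. Trajectory
probabilities obey similar uniform bounds. As an application, we prove that stationary
trajectories are optimal for a class of directed networks with repulsive interactions, and
we locate a dynamical phase transition of the open chain exactly.
\end{abstract}

\maketitle

\section{Introduction}

A fluctuation theory replaces the law of a many-particle process by an action that is local
in space and time. To use it for a large system observed during a long time, one needs to
know how the error of this replacement grows with the space-time volume. We first recall
what is known for the Poissonian action.

\subsection{The Poissonian action for interacting particles}

The Macroscopic Fluctuation Theory \cite{mft} has a Gaussian Lagrangian in continuous space.
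Maes, Neto\v cn\'y and Wynants \cite{maes} showed that, for many independent particles on a
lattice, a flow $q$ on a link with typical flow $Q$ costs instead
\begin{equation}
\ell(q|Q)=q\ln\frac qQ-q+Q=\sup_{\theta}\left[\theta q-Q(e^\theta-1)\right]
\label{ell}
\end{equation}
per unit time. Monthus \cite{monthus} extended this microscopic Fluctuation Theory (mFT) to
interacting particles, where $Q$ is a nonlinear function of the nearby occupations. Her
derivation is a saddle-point evaluation. It requires all sites to stay highly occupied and
gives no error estimate. Her application to open directed chains is restricted to stationary
trajectories, and the optimization is left unsolved when a rate depends on both ends of its
link.

\subsection{Rigorous results for a fixed graph and a fixed time window}

Let $K$ be the scale of the occupations. Large deviation principles as $K\to\infty$ are
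proved in \cite{sw,drw}, and jointly with the flows in \cite{pr,kraaij}. Agazzi, Andreis,
Patterson and Renger \cite{aapr} treat a wide class of vanishing Lipschitz rates.
Giardin\`a and Sasamoto \cite{gs} recently considered partial exclusion, inclusion and
harmonic models. In all these works the graph and the time window are fixed, and the error in
the exponent is an unspecified $o(K)$. Gabrielli and Renger \cite{gr} study long times after
taking $K\to\infty$, and show that time-dependent trajectories can beat stationary ones.

Convergence rates are known in two neighboring problems, again for a fixed dimension and
horizon: $K^{-1/2}$ for finite-state mean field control \cite{cecchin}, and
$\epsilon\ln(1/\epsilon)$ for the vanishing viscosity limit of Hamilton--Jacobi equations
\cite{cd}. For diffusions, the small-noise and long-time limits are exchanged in \cite{bgl}.

\subsection{Goal of the present paper: bounds uniform in the space-time volume}

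Consider a graph with sites $V$ and links $E$, observed during $[0,T]$. Let $A$ be the mFT
action and $F$ an additive observable of the flows and occupations. For rates of order at
most $K$ that vanish at least linearly on empty sites, we prove
\begin{equation}
\Big|\ln\EE\,e^{F}-\sup\,(F-A)\Big|\le C\big(|E|\,T+|V|\ln K\big),
\label{main}
\end{equation}
with $C$ independent of the graph, of $T$ and of $K$. The natural scale of the two terms on
the left is $K|E|T$. The limit of large occupations is therefore uniform with respect to the
thermodynamic and long-time limits. No convexity, monotonicity, mixing or uniqueness of the
optimal trajectory is assumed, so the bound holds across dynamical phase transitions. We know
of no earlier bound with this uniformity. We also treat sublinear rates, unbounded rates and
non-additive observables.

The strategy follows Lieb's classical limit of quantum spins \cite{lieb}, where two uses of
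coherent states give two bounds with extensive errors. Here the coherent states are the
Poisson weights of \cite{gardiner}, and the free energy is expressed through relative
entropies as in \cite{de}. The lower bound uses trial processes of independent particles, in
the spirit of variational mean-field methods \cite{os}. The main new step is the upper bound.
It associates a continuous trajectory with each microscopic history by solving a linear
equation backwards in time, and it computes the conditional law of this trajectory exactly.

\subsection{Organization of the paper}

Section \ref{sec_model} defines the models and the action. Section \ref{sec_comp} compares
the action with the relative entropy. Section \ref{sec_measure} deduces the bounds on
generating functions and probabilities. Section \ref{sec_directed} treats open directed
models and shows that the order $|E|T$ is optimal. Section \ref{sec_conclusion} lists what
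remains open.

\section{Action in terms of occupations and flows}
\label{sec_model}

\subsection{Models and notations}

The set $V$ of sites and the set $E$ of directed links $e=(x\to y)$, $x\ne y$, are finite.
One end of a link may be a reservoir. Each site belongs to a link, so that $|V|\le2|E|$. In
any formula about a link $e$, the letters $x$ and $y$ denote its origin and its target.

Fix $M\ge1$ and $0<\gamma\le1$. Throughout, $C$ denotes constants that depend only on $M$
and $\gamma$. Call a function of $\rho\in\mathbb R_+^V$ \emph{regular} if it depends on at
most $M$ coordinates, and is $C^2$ in the variables $\ln(1+\rho_z)$ with first and second
partial derivatives bounded by $M$.

Let $K\ge2$ and $T\ge1$. In the configuration $n\in\mathbb N^V$, one particle crosses the
link $e$ at rate $Q_e(n)$, where
\begin{equation}
Q_e(N)=K\Big(\frac{N_x}K\Big)^{g_e}f_e\Big(\frac NK\Big),\qquad
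\gamma\le g_e\le M,\qquad 0<f_e\le M,\qquad \ln f_e\ \text{regular}.
\label{rates}
\end{equation}
The power is omitted if $x$ is a reservoir. The $f_e$ may depend measurably on time, which we
do not write. Constant $f_e$ give the power-law zero-range models of \cite{monthus}, after a
change of the time unit. Nonconstant $f_e$ describe interactions with the target site or with
other neighbors.

The initial occupations are independent Poisson variables with means $\bar n_z\ge1$, so sites
may start empty. The law of the process is $\PP$, with expectation $\EE$. Injection rates are
bounded, so the process does not explode and all its polynomial moments are finite. We say
that the model is \emph{bounded} if $Q_e\le MK$ and $\bar n_z\le MK$ for all $e$ and $z$.

\subsection{Microscopic histories and continuous trajectories}

A \emph{history} $X=(n,W)$ consists of the occupations $n_z(t)$ and the numbers $W_e(t)$ of
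jumps along each link up to time $t\le T$. A \emph{trajectory} $Y=(N,w)$ consists of real
occupations $N_z(t)\ge0$ and integrated flows $w_e(t)=\int_0^tq_e$, with $q_e\ge0$ and
\begin{equation}
\dot N_z=\sum_{e:\,y=z}q_e-\sum_{e:\,x=z}q_e .
\label{cont}
\end{equation}
Its action $A$ and its size $D$ are
\begin{align}
A(Y)&=\sum_z\ell(N_z(0)|\bar n_z)+\sum_e\int_0^T\ell\big(q_e|Q_e(N)\big)\,dt,\label{action}\\
D(Y)&=\sum_zN_z(0)+\sum_e\int_0^T\big(q_e+Q_e(N)\big)\,dt ,
\end{align}
with $\ell(0|Q)=Q$ and $\ell(q|0)=\infty$ for $q>0$. Eq.~\eqref{action} is the action of
\cite{monthus} together with the cost of the initial condition. The distance between two
objects of either kind is
\begin{equation}
d\big((n,W),(N,w)\big)=K\sum_z\int_0^T\Big|\ln\frac{K+n_z}{K+N_z}\Big|dt
+\sum_e\sup_{t\le T}|W_e(t)-w_e(t)| .
\end{equation}

We use the Girsanov theorem for point processes in the following form \cite{jacod,leonard}.
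Under a law $P$ on histories with finite relative entropy $H(P|\PP)$, each $W_e$ has a
predictable intensity $\hat Q_e(t)$, which vanishes when $Q_e(n)$ does, and
\begin{equation}
H(P|\PP)=H(P_0|\PP_0)+\sum_e\av{\int_0^T\ell\big(\hat Q_e|Q_e(n)\big)dt}.
\label{girsanov}
\end{equation}
Here $P_0,\PP_0$ are the initial laws, and brackets denote averages under auxiliary laws such
as $P$. The same formula holds for any non-explosive process with such intensities.

\subsection{Poisson and Gamma averages of the typical flows}

We will shift all occupations by an amount $a$, with
\begin{equation}
a_0\equiv1+\frac1\gamma\le a\le a_0K,\qquad \delta\equiv\frac aK .
\end{equation}
By convexity of $\ell$ in its first argument, and since $\bar n_z\ge1$, every $r\ge0$ satisfies
\begin{equation}
\ell(r+a|\bar n_z)\le\ell(r|\bar n_z)+a\ln(r+a)\le\ell(r|\bar n_z)+\delta r+Ca\ln K .
\label{init}
\end{equation}

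\medskip\noindent{\bf Lemma.} {\it Let $R\in\mathbb R_+^V$ and $\nu_z=R_z+a$. Let each $Z_z$
be a Poisson variable of mean $\nu_z$, or one plus such a variable, or a Gamma variable of
unit scale and of shape $\nu_z$ or $\nu_z+1$. Then, for every regular $\phi$,}
\begin{align}
\big|\av{\phi(Z/K)}-\phi(R/K)\big|&\le C\delta,\label{L1}\\
\av{Q_e(Z)}&\le(1+C\delta)\,Q_e(R)+CK\delta^\gamma,\label{L2}\\
\av{\Big|\ln\frac{K+Z_z}{K+R_z}\Big|}&\le C\big(\delta+K^{-1/2}\big).\label{L3}
\end{align}

\noindent{\it Proof.} For $\kappa\in\{1,K\}$, put $s=\kappa+\nu_z$, $\xi=(Z_z-\nu_z)/s$ and
$\Delta_z^\kappa=\ln(1+\xi)$. For all four laws, $|\av\xi|\le1/s$ and
$\av{|\xi|^k}\le C_ks^{-k/2}$ for every $k\ge1$.

If $\xi\ge-1/2$, then $|\Delta_z^\kappa-\xi|\le\xi^2$, $|\Delta_z^\kappa|\le2|\xi|$ and
$e^{|\Delta_z^\kappa|}\le2+|\xi|$. The event $\xi<-1/2$ has probability at most
$C_ks^{-k/2}$ for every $k$, and on this event $|\xi|\le1$ and $|\Delta_z^\kappa|\le\ln s$.
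Hence, for each fixed $b$,
\begin{equation}
\big|\av{\Delta_z^\kappa}\big|+\av{(\Delta_z^\kappa)^2e^{b|\Delta_z^\kappa|}}
\le\frac{C_b}{\kappa+\nu_z}.
\label{moments}
\end{equation}
The $\Delta^K_z$ are the increments of the variables $\ln(1+\rho_z)$ between $\nu/K$ and
$Z/K$. Taylor's formula thus gives $|\av{\phi(Z/K)}-\phi(\nu/K)|\le C/K$. Replacing $\nu$ by
$R$ changes each of these variables by at most $\delta$. This proves Eqs.~\eqref{L1} and
\eqref{L3}.

For Eq.~\eqref{L2}, write $g=g_e$, $\Phi(Z)=(1+Z_x)^gf_e(Z/K)$ and
$U=\ln[\Phi(Z)/\Phi(\nu)]$. The variable $U$ is a Lipschitz function, with bounded second
derivatives, of $\Delta^1_x$ and of at most $M$ of the $\Delta^K_z$. From
$e^U\le1+U+U^2e^{|U|}$ and Eq.~\eqref{moments} we get $\av{e^U}\le1+C/K+C/(1+\nu_x)$.
With $\rho=R_x/K$ and $\delta'=(1+a)/K\le2\delta$, it follows that
\begin{equation*}
\av{Q_e(Z)}\le K(1+C\delta)f_e(R/K)\Big[(\rho+\delta')^g+\frac CK(\rho+\delta')^{g-1}\Big].
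\end{equation*}
The square bracket is at most $\rho^g+C\delta^g$ if $g\le1$, and at most
$\rho^g+C\delta(1+\rho^g)$ if $g\ge1$. Since $f_e\le M$, Eq.~\eqref{L2} follows. If $x$ is a
reservoir, take $\Phi=f_e(Z/K)$. \hfill$\square$

\section{Comparison between the action and the relative entropy}
\label{sec_comp}

\subsection{Statement}

\noindent{\bf Theorem 1.} {\it Let $\mathcal E=a|V|\ln K+K\delta^\gamma|E|T$.

(a) For every trajectory $Y$ of finite action, there is a law $P$ for the history $X$ with
\begin{equation}
H(P|\PP)\le A(Y)+C\delta D(Y)+C\mathcal E .
\label{T1a}
\end{equation}

(b) For every law $P$ with bounded density with respect to $\PP$, the history $X$ can be
coupled with a random trajectory $Y$ such that $\av{D(Y)}<\infty$ and
\begin{equation}
\av{A(Y)}\le H(P|\PP)+C\delta\av{D(Y)}+C\mathcal E .
\label{T1b}
\end{equation}

In both cases, for bounded deterministic $\lambda(t)$, bounded regular $\phi$ and all $t$,}
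\begin{gather}
\av{\int_0^T\lambda\,dW_e}=\av{\int_0^T\lambda\,dw_e},\qquad
\big|\av{\phi(n(t)/K)-\phi(N(t)/K)}\big|\le C\delta,\label{close1}\\
\av{d(X,Y)}\le\frac{2}{\sqrt a}\av{D(Y)}+|E|\sqrt a+C|V|T(a+\sqrt K).\label{close2}
\end{gather}

\subsection{From a trajectory to histories: Poisson statistics}

Given $Y$, put $\nu_z(t)=N_z(t)+a$. Let $P$ describe independent particles, initially Poisson
with means $\nu_z(0)$. Each particle at $x$ crosses $e$ at rate $q_e/\nu_x$, and reservoirs
inject at rate $q_e$. The occupations at time $t$ are independent Poisson variables. Their
means solve a linear equation whose solution, by Eq.~\eqref{cont}, is $\nu(t)$.

If $x$ is a site, the intensity is $\hat Q_e=q_en_x/\nu_x$. Weighting a Poisson law by
$n_x/\nu_x$ adds one particle at $x$. Let $Z$ be $n$ with this extra particle. For $q_e>0$,
finite action forces $N_x>0$ at almost all such times, and
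\begin{equation}
\av{\ell(\hat Q_e|Q_e(n))}-\ell(q_e|Q_e(N))
=q_e\av{\ln\frac{Z_x^{1-g_e}N_x^{g_e}}{\nu_x}+\ln\frac{f_e(N/K)}{f_e(Z/K)}}
+\av{Q_e(n)}-Q_e(N).
\label{poissonid}
\end{equation}
For $q_e=0$, only the last two terms are present.

The first logarithm has a nonpositive average. For $g_e\le1$, concavity bounds it by the
logarithm of $[(1-g_e)(\nu_x+1)+g_eN_x]/\nu_x$, and this ratio is at most one because
$g_ea\ge1$. For $g_e\ge1$, use $\av{\ln Z_x}\ge-\ln\av{1/Z_x}\ge\ln\nu_x$ and $N_x\le\nu_x$.
If $x$ is a reservoir, this logarithm is absent and $Z=n$.

By the Lemma, Eq.~\eqref{poissonid} is therefore at most
$C\delta(q_e+Q_e(N))+CK\delta^\gamma$. The initial entropy is
$\sum_z\ell(N_z(0)+a|\bar n_z)$. Eqs.~\eqref{girsanov} and \eqref{init} now give
Eq.~\eqref{T1a}.

\subsection{From histories to a trajectory: Gamma statistics}

Let $P$ have a bounded density. Then $\av{\int\hat Q_e}=\av{W_e(T)}<\infty$. The intensities
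$\hat Q_e$ may depend on the whole past.

Draw a history with law $P$. Then draw the final occupations $N_z(T)$ as independent Gamma
variables of shapes $n_z(T)+a$. Finally solve Eq.~\eqref{cont} \emph{backwards} in time with
the flows
\begin{equation}
q_e=\hat Q_e\,\frac{N_y}{n_y+a}\quad\text{if $y$ is a site},\qquad\qquad
q_e=\hat Q_e\quad\text{if $y$ is a reservoir}.
\label{flows}
\end{equation}
This is an affine equation with integrable coefficients. In reversed time, each loss term of
$N_z$ is proportional to $N_z$ and each gain term is nonnegative. The solution thus stays
nonnegative and defines a trajectory $Y$. Write $\av{\cdot}_t$ for the average conditioned on
the history up to time $t$.

\medskip\noindent{\bf Proposition.} {\it Given the history up to time $t$, the $N_z(t)$ are
independent Gamma variables of shapes $n_z(t)+a$.}

\medskip\noindent{\it Proof.} Fix $t$ and a deterministic $\theta(t)\in\mathbb R_+^V$. Put
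$\theta=0$ on reservoirs, and solve forwards on $[t,T]$
\begin{equation*}
\dot\theta_z=\frac1{n_z+a}\sum_{e:\,y=z}\hat Q_e\,(\theta_x-\theta_z).
\end{equation*}
The solution is adapted to the history and stays in $[0,\max_z\theta_z(t)]$. Let
$E_{\rm out}$ be the set of links whose target is a reservoir. By Eqs.~\eqref{cont} and
\eqref{flows}, the other links cancel in the derivative of $\theta\cdot N$:
\begin{equation*}
\frac d{ds}\,\theta\cdot N=-\sum_{e\in E_{\rm out}}\hat Q_e\theta_x .
\end{equation*}
Averaging over $N(T)$ therefore gives $\av{e^{-\theta(t)\cdot N(t)}}_T=\mathcal M_T$, where
\begin{equation*}
\mathcal M_s=\prod_z\big(1+\theta_z(s)\big)^{-n_z(s)-a}
\exp\Big(-\int_t^s\sum_{e\in E_{\rm out}}\hat Q_e\theta_x\Big).
\end{equation*}
A jump along $e$ multiplies $\mathcal M$ by $(1+\theta_x)/(1+\theta_y)$. Between jumps, the
derivative of $\ln\mathcal M$ is $-\sum_e\hat Q_e(\theta_x-\theta_y)/(1+\theta_y)$. Hence
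\begin{equation*}
d\mathcal M_s=\mathcal M_{s^-}\sum_e\frac{\theta_x-\theta_y}{1+\theta_y}
\big(dW_e-\hat Q_e\,ds\big).
\end{equation*}
So $\mathcal M$ is a local martingale with values in $[0,1]$, and thus a martingale. It
follows that $\av{e^{-\theta(t)\cdot N(t)}}_t=\prod_z(1+\theta_z(t))^{-n_z(t)-a}$, which is
the Laplace transform of the stated law. \hfill$\square$

\medskip
In particular $\av{q_e}_t=\hat Q_e$. Together with Eq.~\eqref{L2} and the boundedness of the
density of $P$, this shows that $\av D<\infty$.

\subsection{Action of the constructed trajectory}

Let $\psi$ be the digamma function. A Gamma variable of shape $s>1$ has mean logarithm
$\psi(s)\in[\ln(s-1),\ln s]$. Define
\begin{equation}
\chi(k)=\psi(k+a+1)-\ln(k+a),\qquad
0\le\chi(k)\le\ln\frac{k+a+1}{k+a}\le\frac1{k+a}.
\end{equation}
Below, any term $\chi$ that refers to a reservoir is omitted. The weight $N_y/(n_y+a)$ in
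Eq.~\eqref{flows} raises the shape at $y$ by one. Write $\av\cdot_t^y$ for this weighted
average, which is $\av\cdot_t$ if $y$ is a reservoir. The Proposition gives
\begin{equation}
\av{\ell(q_e|Q_e(N))}_t-\ell(\hat Q_e|Q_e(n))
=\hat Q_e\Big[\chi(n_y)-\av{\ln\frac{Q_e(N)}{Q_e(n)}}_t^y\Big]+\av{Q_e(N)}_t-Q_e(n).
\label{gammaid}
\end{equation}
If $\hat Q_e>0$ and $x$ is a site, then $n_x\ge1$. Since $g_e(a-1)\ge1$,
\begin{equation*}
g_e\av{\ln\frac{N_x}{n_x}}_t^y\ge g_e\ln\frac{n_x+a-1}{n_x}
\ge\frac{g_e(a-1)}{n_x+a-1}\ge\chi(n_x-1).
\end{equation*}
Apply Eq.~\eqref{L1} to $\ln f_e$. Apply Eq.~\eqref{L2} to the last two terms of
Eq.~\eqref{gammaid}, which matter only when $Q_e(n)\le\av{Q_e(N)}_t$. The right-hand side of
Eq.~\eqref{gammaid} is then at most
\begin{equation}
\hat Q_e\big[\chi(n_y)-\chi(n_x-1)\big]+C\delta\av{q_e+Q_e(N)}_t+CK\delta^\gamma .
\label{gammabound}
\end{equation}
The first term is not small near an empty site, but it is a gradient. Indeed, the square
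bracket is the change, during a jump along $e$, of
\begin{equation*}
\Xi(n)=\sum_z\sum_{k=0}^{n_z-1}\chi(k),\qquad
0\le\Xi(n)\le\Lambda(n)\equiv\sum_z\ln(1+n_z).
\end{equation*}
After summation over $e$, integration over time and averaging, this term contributes
$\av{\Xi(n(T))-\Xi(n(0))}\le\av{\Lambda(n(T))}$. It does not accumulate with time.

For the initial cost, the Proposition at $t=0$ gives
\begin{equation*}
\av{\ell(N_z(0)|\bar n_z)}_0=\ell(n_z+a|\bar n_z)+(n_z+a)\chi(n_z)
\le\ell(n_z|\bar n_z)+\delta n_z+Ca\ln K ,
\end{equation*}
where $n_z=n_z(0)$ and we used Eq.~\eqref{init}. Since $k!\ge(k/e)^k$, the Poisson probability
of $k$ is at most $e^{-\ell(k|\bar n_z)}$. The entropy inequality
$\av\Psi\le H(P_0|\PP_0)+\ln\EE e^\Psi$, with $\Psi=\sum_z\ell(n_z|\bar n_z)-2\Lambda(n)$,
yields
\begin{equation*}
\av{\sum_z\ell(n_z(0)|\bar n_z)}\le H(P_0|\PP_0)+2\av{\Lambda(n(0))}+|V|\ln\frac{\pi^2}6 .
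\end{equation*}
Finally, $\ln(1+k)\le\ln K+k/K$. Also $\av{\sum_zn_z(t)}\le\av D$ for every $t$, because
$\av{n_z(0)}\le\av{N_z(0)}$ and $\av{W_e(T)}=\av{w_e(T)}$. Thus
$\av{\Lambda(n(t))}\le|V|\ln K+\delta\av D$. Adding these estimates and using
Eq.~\eqref{girsanov} proves Eq.~\eqref{T1b}.

\subsection{Distance between histories and trajectories}

In both constructions, $\av{\hat Q_e}=\av{q_e}$ at almost every time. With Eq.~\eqref{L1},
this gives Eq.~\eqref{close1}.

The ratio $\hat Q_e/q_e$ in case (a), and the ratio $q_e/\hat Q_e$ given the past in case (b),
have mean one and variance at most $1/a$. Hence $\av{|\hat Q_e-q_e|}\le\av{q_e}/\sqrt a$.
Doob's inequality for the martingale $W_e-\int\hat Q_e$ gives
\begin{equation*}
\av{\sup_t|W_e-w_e|}\le2\sqrt{\av{w_e(T)}}+\frac{\av{w_e(T)}}{\sqrt a}
\le\sqrt a+\frac{2\av{w_e(T)}}{\sqrt a}.
\end{equation*}
The occupation part of $d$ is bounded by Eq.~\eqref{L3}. This proves Eq.~\eqref{close2} and
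completes the proof of Theorem 1.

\section{Measure on dynamical trajectories during $[0,T]$}
\label{sec_measure}

\subsection{Generating functions}

We consider two classes of measurable observables, defined on both histories and
trajectories. An \emph{additive} observable has the form
\begin{equation}
F=\sum_e\int_0^T\Big[\lambda_e(t)\,dW_e(t)+K\phi_e\big(t,n(t)/K\big)dt\Big],
\end{equation}
with $|\lambda_e|\le M$, $|\phi_e|\le M$ and $\phi_e(t,\cdot)$ regular. A \emph{Lipschitz}
observable is $M$-Lipschitz for $d$ and obeys $|F|\le M(K|E|T+\sum_eW_e(T))$. Additive
observables obey this last bound too. Suprema below run over trajectories of finite action.

\medskip\noindent{\bf Theorem 2.} {\it Set
\begin{align*}
\eta&=CK^{-1},&\mathcal R&=C\big(K^{1-\gamma}|E|T+|V|\ln K\big)&&\text{for additive }F,\\
\eta&=CK^{-1/3},&\mathcal R&=CK^{1-\gamma/3}(\ln K)\,|E|T&&\text{for Lipschitz }F.
\end{align*}
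For all rates of the form \eqref{rates},
\begin{equation}
\sup\,(F-A-\eta D)-\mathcal R\ \le\ \ln\EE\,e^F\ \le\ \sup\,(F-A+\eta D)+\mathcal R .
\label{sandwich}
\end{equation}
For bounded models,}
\begin{equation}
\Big|\ln\EE\,e^F-\sup\,(F-A)\Big|\le\mathcal R .
\label{T2}
\end{equation}
For additive $F$ and $\gamma=1$, this is Eq.~\eqref{main}.

\medskip\noindent{\it Proof.} Take $a=a_0$ in the additive case and use Eq.~\eqref{close1}.
Take $a=a_0K^{2/3}$ in the Lipschitz case and use Eq.~\eqref{close2}. In both constructions of
Theorem 1, the difference $|\av{F(X)-F(Y)}|$ and the error $C\delta\av D+C\mathcal E$ then add
up to at most $\eta\av D+\mathcal R$.

For the lower bound, apply $\ln\EE e^F\ge\av{F(X)}-H(P|\PP)$ to the law of part (a).
For the upper bound, let $P$ have a density proportional to $e^F1_{F\le m}$. This density is
bounded, so part (b) gives
\begin{equation*}
\ln\EE\big[e^F1_{F\le m}\big]=\av{F(X)}-H(P|\PP)\le\av{(F-A+\eta D)(Y)}+\mathcal R .
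\end{equation*}
Letting $m\to\infty$ proves Eq.~\eqref{sandwich}.

Now let the model be bounded, and put $\Omega=K|E|T$ and $S=\sup(F-A)$. The frozen trajectory
$N=\bar n$, $q=0$ shows that $S\ge-C\Omega$. By Eq.~\eqref{ell},
$\theta D\le A+C_\theta\Omega$ for every $\theta>0$. Choose a constant $\eta_0\ge1$ that
bounds $\eta$ for all $K\ge2$. With $\theta=M+\eta_0$, every trajectory satisfies
\begin{equation*}
F-A+\eta_0D\le C\Omega .
\end{equation*}
A convex combination of this inequality with $F-A\le S$ gives $F-A+\eta D\le S+C\eta\Omega$.
Conversely, a trajectory with $F-A\ge S-1$ has $D\le C\Omega$, so that
$\sup(F-A-\eta D)\ge S-1-C\eta\Omega$. The terms $1+C\eta\Omega$ are absorbed into
$\mathcal R$. \hfill$\square$

\subsection{Probabilities of sets of trajectories}

For a set $B$ of trajectories, let $B^r$ contain the histories and trajectories at distance at
most $r$ from $B$. Let $A(B)$ and $A(B^r)$ be the infima of the action over the trajectories
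in these sets.

\medskip\noindent{\bf Corollary.} {\it Fix $\epsilon,b>0$. There are $C'$ and $K_0$, depending
only on $M,\gamma,\epsilon,b$, with the following property. For every bounded model with
$K\ge K_0$, for $r=\epsilon K|E|T$, and for every $B$ with $A(B)\le bK|E|T$,}
\begin{equation}
-A(B)-\mathcal R'\le\ln\PP(B^r)\le-A(B^{2r})+\mathcal R',\qquad
\mathcal R'=C'K^{1-\gamma/3}(\ln K)\,|E|T .
\end{equation}

\noindent{\it Proof.} Let $\beta=(b+1)/\epsilon$, so that $\beta r\ge A(B)+K|E|T$. For the
upper bound, apply Eq.~\eqref{T2} to $F=-\beta\min\{r,(d(\cdot,B)-r)_+\}$. This observable
vanishes on $B^r$, and $\sup(F-A)\le-A(B^{2r})$.

For the lower bound, take $F=-\beta\min\{r,d(\cdot,B)\}$. Eq.~\eqref{T2} gives
$e^{-A(B)-\mathcal R}\le\PP(B^r)+e^{-\beta r}$. For $K\ge K_0$ we have
$\mathcal R+\ln2\le K|E|T$, so the last term is at most half of the left-hand side.
\hfill$\square$

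\medskip
The path measure of \cite{monthus} is thus correct on the scale $K|E|T$ as soon as
$K\to\infty$, however fast the graph and the time window grow.

\section{Application to open directed interacting models}
\label{sec_directed}

\subsection{Models and notations}

We take a repulsive interaction between the two ends of each link. With $\rho=N/K$, let
\begin{equation}
Q_e=KJ_e,\qquad J_e=k_e\,u_x(1-u_y),\qquad u_z=\frac{\rho_z}{1+\rho_z},\qquad 0<k_e\le M .
\label{soft}
\end{equation}
On reservoirs we set $u=1/2$, which is no restriction since the $k_e$ are free. With
$\bar n_z\le MK$, this is a bounded model with $\gamma=1$. Put $\sigma_z=1-2u_z$, so that
$\sigma=0$ on reservoirs. The imbalance of a site is
\begin{equation}
h_z=\sum_{e:\,x=z}k_e-\sum_{e:\,y=z}k_e .
\end{equation}
For constant counting parameters $|\lambda_e|\le M$, stationary trajectories predict the
scaled cumulant generating function
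\begin{equation}
\mu(\lambda)=\sup_{\sigma\in(-1,1)^V}\ \max_{j}\ \sum_e\big[\lambda_ej_e-\ell(j_e|J_e(\sigma))\big],
\label{mu}
\end{equation}
where $j\ge0$ runs over the flows that are conserved at every site. The restriction to such
trajectories is the additivity principle of \cite{bd}. It can fail on finite graphs \cite{gr}.
For symmetric partial exclusion with large capacity, its local stability is analyzed in
\cite{bkl16}.

\subsection{Optimality of stationary occupations and flows}

\noindent{\bf Theorem 3.} {\it Suppose that $h_z\ge0$ for all $z$, or that $h_z\le0$ for all
$z$. Then, on any graph and for all $K\ge2$,}
\begin{equation}
\limsup_{T\to\infty}\Big|\frac1T\ln\EE\,e^{\sum_e\lambda_eW_e(T)}-K\mu(\lambda)\Big|\le C|E| .
\label{T3}
\end{equation}

\noindent{\it Proof.} Let $S_T=\sup(\sum_e\lambda_ew_e(T)-A)$. By Theorem 2, it suffices to
show that $S_T/(KT)\to\mu$. Stationary trajectories have an initial cost independent of $T$,
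so $\liminf S_T/(KT)\ge\mu$.

For $c\in\mathbb R^V$, with $c=0$ on reservoirs, define
\begin{equation}
G(\sigma,c)=\frac14\sum_ek_e\Big[e^{\lambda_e+c_y-c_x}\sqrt{(1-\sigma_x^2)(1-\sigma_y^2)}
+\sigma_x\sigma_y-1\Big]+\frac14\sum_zh_z\sigma_z .
\end{equation}
Direct substitution shows that $G=\sum_eJ_e(e^{\lambda_e+p_y-p_x}-1)$ when
$p_z=\frac12\ln\rho_z+c_z$ on sites and $p=0$ on reservoirs. This choice of $p$ is the usual
symmetrization by the square root of a product measure. Convex duality for the conservation
constraint, with Eq.~\eqref{ell}, gives
\begin{equation}
\mu=\sup_{\sigma\in(-1,1)^V}\inf_cG(\sigma,c).
\label{supinf}
\end{equation}

Next take any trajectory, put $j=q/K$, and use $p_z=\frac12\ln(\rho_z+\epsilon)+c_z$.
By Eq.~\eqref{ell},
\begin{equation*}
\sum_e\big[\lambda_ej_e-\ell(j_e|J_e)\big]\le\sum_eJ_e(e^{\lambda_e+p_y-p_x}-1)-\sum_zp_z\dot\rho_z
\le G(\sigma,c)+O(\sqrt\epsilon)-\sum_zp_z\dot\rho_z .
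\end{equation*}
The term $O(\sqrt\epsilon)$ is uniform in $\rho$, because
$u_x(\rho_x+\epsilon)^{-1/2}\le\frac12\sqrt{1-\sigma_x^2}$ and
$(1-u_y)(\rho_y+\epsilon)^{1/2}\le\frac12\sqrt{1-\sigma_y^2}+\sqrt\epsilon$.

Integrate over time and let $\epsilon\to0$. The last sum contributes
$\mathcal U(\rho(0))-\mathcal U(\rho(T))$, where
$\mathcal U(\rho)=\sum_z[\frac12(\rho_z\ln\rho_z-\rho_z)+c_z\rho_z]$. The function
$\mathcal U$ is bounded below, and $\mathcal U(\rho)-\sum_z\ell(\rho_z|\bar n_z/K)$ is bounded
above. Therefore
\begin{equation}
\sum_e\lambda_ew_e(T)-A\le K\int_0^TG(\sigma(t),c)\,dt+{\rm const},
\label{calib}
\end{equation}
with a constant independent of $T$ and of the trajectory. It follows that
$\limsup S_T/(KT)\le\inf_c\max_{\sigma\in[-1,1]^V}G$.

It remains to exchange the two optimizations. Suppose $h\ge0$; for $h\le0$, reverse the sign
of $\sigma$. Replacing each $\sigma_z$ by $|\sigma_z|$ does not decrease $G$, so we may write
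$\sigma_z=\sqrt{v_z}$ with $v\in[0,1]^V$. The functions $\sqrt{(1-v_x)(1-v_y)}$,
$\sqrt{v_xv_y}$ and $\sqrt{v_z}$ are concave. Hence $G$ is continuous, concave in $v$ on a
compact convex set, and convex in $c$. The minimax theorem \cite{sion} gives
$\inf_c\max_vG=\max_v\inf_cG$.

The function $\inf_cG$ is finite and concave in $v$, so its maximum over the cube equals its
supremum over the interior. By Eq.~\eqref{supinf}, this supremum is at most $\mu$.
\hfill$\square$

\subsection{Statistics of the current in the one-dimensional chain}

Take sites $1,\dots,L$ between reservoirs $0$ and $L+1$, with links $x\to x+1$ of strengths
$k_x$. Then $h_z=k_z-k_{z-1}$, so Theorem 3 applies whenever $k_0,\dots,k_L$ is monotone.
Conserved flows are constant along the chain. With $\lambda=\sum_e\lambda_e$ and
$\zeta=e^{\lambda/(L+1)}$, the maximum over $j$ in Eq.~\eqref{mu} gives
\begin{equation}
\mu=\sup_\sigma\Big[(L+1)\,\zeta\prod_{x=0}^LJ_x^{1/(L+1)}-\sum_{x=0}^LJ_x\Big].
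\end{equation}
This is a concave maximization in the variables $v$. For $k_x\equiv1$, it becomes
\begin{equation}
4\mu=\max_\sigma\Big[(L+1)\,\zeta\prod_{z=1}^L(1-\sigma_z^2)^{1/(L+1)}
+\sum_{z=1}^{L-1}\sigma_z\sigma_{z+1}\Big]-(L+1).
\end{equation}
By the arithmetic-geometric mean inequality, the first term in the bracket is at most
$\zeta(L+1-\sum_z\sigma_z^2)$, with equality up to $O(\sigma^4)$. The second term is at most
$\cos(\frac\pi{L+1})\sum_z\sigma_z^2$, with equality for $\sigma_z\propto\sin\frac{\pi z}{L+1}$.
For $L\ge2$, we conclude that
\begin{equation}
\mu=\frac{L+1}4\big(e^{\lambda/(L+1)}-1\big)\quad\text{if and only if}\quad
\lambda\ge\lambda_c=(L+1)\ln\cos\frac\pi{L+1}.
\end{equation}
Below $\lambda_c$, the function $\mu$ is strictly larger than this analytic expression, and
the optimal profiles come in pairs $\pm\sigma\ne0$. Hence $\mu$ is singular at $\lambda_c$.

This is a lattice counterpart of the symmetry breaking found for diffusive channels in
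\cite{bkl17}; see \cite{laz} for transitions in bulk-driven exclusion models. Here its location
is exact for every $L$, and no time-dependent trajectory improves on the stationary value on
either side.

\subsection{Optimality of the error term}

Take $L=1$, $k_0=k_1=2$, $\bar n=K$ and the additive observable
$F=\frac K2\int_0^T\sigma^2dt$. For $\lambda=c=0$, one has
$G=\sqrt{1-\sigma^2}-1\le-\sigma^2/2$. By Eq.~\eqref{calib}, $\sup(F-A)$ is bounded above
uniformly in $T$.

On the other hand, $\ln\EE e^F\ge\EE F$. By detailed balance, the stationary law of $n$ is the
Poisson law of mean $K$ multiplied by $(K+n)/(2K)$. Hence
\begin{equation}
\liminf_{T\to\infty}\frac1T\Big[\ln\EE e^F-\sup(F-A)\Big]
\ge\frac14\av{\frac{(K-n)^2}{K+n}}_{{\rm Poisson}(K)}\ \xrightarrow[K\to\infty]{}\ \frac18 .
\end{equation}
For disjoint copies of this system, the gap is proportional to $|E|T$. This order in
Eq.~\eqref{main} therefore cannot be reduced.

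\section{Conclusions}
\label{sec_conclusion}

We have proved that the Poissonian action describes interacting Poisson processes at finite
occupation, with errors controlled per link and per unit time on arbitrary graphs. The proof
rests on two explicit couplings, with Poisson and Gamma statistics, that remain valid on
empty sites. For the repulsive networks of Section \ref{sec_directed}, it reduces the
long-time generating function of all flows to a finite-dimensional concave problem, up to a
constant per link.

Several cases are not covered. We assumed Poisson initial conditions and single-particle
jumps. Hard capacity constraints and the exponent $g_e=0$ lie outside Eq.~\eqref{rates}. The
qualitative theorems of \cite{pr,aapr,gs} thus still apply to some models that ours do not.
For unbounded rates we obtain only Eq.~\eqref{sandwich}. We do not claim that the exponents
for $\gamma<1$ or for Lipschitz observables are optimal. Finally, we have not determined when
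stationary trajectories remain optimal if the imbalance $h_z$ changes sign.

\end{document}
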